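\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}

\title{Cubic planar graphs with finitely many forbidden subgraphs:\\ the possible growth constants, exponents and limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which asymptotic laws occur for labeled cubic planar graphs avoiding a finite set $F$ of subgraphs. When $F$ is empty or consists of the triangle, Noy, Requil\'e and Ru\'e obtained estimates of the form $c\,n^{-7/2}\beta^n n!$ with $\beta$ algebraic. We prove that for every efficiently computable sequence $a_n$ with growth rate strictly between $1/\sqrt2$ and $\gamma\approx3.132591$, there is a finite set $F$ for which the number of graphs is asymptotic to $a_n\,n!$. Neither end of this interval can be improved. We obtain exact characterizations of the growth constants in this interval, of the polynomial exponents, and of the limit laws for the number of triangles. In particular the growth constant can be uncomputable. We show that this cannot happen if the forbidden graphs are 2-connected.
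\end{abstract}

\section{Introduction and summary of results}

Labeled planar graphs were counted asymptotically by Gim\'enez and Noy \cite{GN}, and the cubic ones by Bodirsky, Kang, L\"offler and McDiarmid \cite{BKLM}. Noy, Requil\'e and Ru\'e \cite{NRR} sharpened the latter work and turned to subgraphs. They counted the cubic planar graphs with no triangle, proved that the number of triangles in a random cubic planar graph is asymptotically normal, and noted that their method does not reach cycles of length four. All the families in \cite{NRR} behave alike: their size is asymptotic to $c\,n^{-7/2}\beta^n n!$, with $\beta$ algebraic. Normal limit laws are also known for subgraphs in subcritical classes \cite{DRR} and for patterns in planar maps \cite{DHW,Hai}.

How much of this picture survives when an arbitrary finite set of subgraphs is forbidden? We show that, apart from an elementary upper and lower bound, the only constraint on growth constants, exponents and limit laws is that a computable sequence can approximate them.

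Let $F$ be a finite set of graphs. A graph is \emph{$F$-free} if none of its subgraphs, induced or not, is isomorphic to a member of $F$. Let $g_n(F)$ be the number of $F$-free cubic planar graphs with vertex set $\{1,\dots,n\}$, and $c_n(F)$ the number of connected ones. Throughout the paper $n$ is even. The \emph{growth constant} is
$$
\beta(F)=\limsup_{n\to\infty}\,\bigl(g_n(F)/n!\bigr)^{1/n}.
$$
By \cite[Theorems 1 and 2]{NRR}, there are constants $c,g>0$ such that
\begin{equation}\label{eq:NRR}
c_n(\emptyset)\sim c\,n^{-7/2}\gamma^n n!,\qquad g_n(\emptyset)\sim g\,n^{-7/2}\gamma^n n!,\qquad \gamma\approx3.132591.
\end{equation}
It is easy to deduce that $\beta(F)$ is either zero or lies in $[2^{-1/2},\gamma]$; see Lemma \ref{lem:bounds}.

\subsection{Results on enumeration}

Our main result says that between these bounds the asymptotics can be prescribed, constant factor included.

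\begin{theorem}\label{thm:main}
Let $(a_n)$ be a sequence of positive real numbers with
$$
2^{-1/2}<\liminf a_n^{1/n}\le\limsup a_n^{1/n}<\gamma .
$$
Assume that some algorithm, given $n$ in binary, computes in time $n^{o(1)}$ a rational number $\lambda_n=\log a_n+o(1)$. Then there is a finite set $F$ such that
$$
g_n(F)\sim a_n\,n!.
$$
There is also a finite set $F$ of connected graphs such that $c_n(F)\sim a_n\,n!$.
\end{theorem}

For example, $a_n$ can be $n^{-\pi}3^n$, or $e^{n+\sqrt n}$, or $(2+\sin\log n)\,2^n$. The sequence $g_n(\emptyset)$ is $P$-recursive \cite[Theorem 5]{NRR}. For $a_n=e^n$ the sequence $g_n(F)$ is not, because the singularities of a $D$-finite series with rational coefficients are algebraic.

Next we characterize growth constants and exponents.

\begin{theorem}\label{thm:constants}
Let $2^{-1/2}<\beta<\gamma$, and let $\alpha$ be a real number.
\begin{enumerate}
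\item[(a)] We have $\beta=\beta(F)$ for some finite $F$ if and only if $\beta$ is the upper limit of a computable sequence of rationals.
\item[(b)] We have $(g_n(F)/n!)^{1/n}\to\beta$ for some finite $F$ if and only if $\beta$ is the limit of a computable sequence of rationals.
\item[(c)] We have $g_n(F)=n^{-\alpha+o(1)}3^n\,n!$ for some finite $F$ if and only if $\alpha$ is the limit of a computable sequence of rationals.
\end{enumerate}
\end{theorem}

No rate of convergence is required of these sequences. Hence the growth constant need not be computable: it can be $1+\sum_{i\in H}2^{-i}$, where $H$ is the halting set. The endpoint $\gamma$ equals $\beta(\emptyset)$. We do not decide whether $2^{-1/2}$ is attained.

Exact enumeration is also as hard as it could be. Recall that $\#\mathrm P_1$ is the class of functions counting the accepting runs of a nondeterministic polynomial-time machine on a unary input \cite{Val}.

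\begin{theorem}\label{thm:hard}
There is a finite set $F$ such that $n\mapsto g_n(F)$ is $\#\mathrm P_1$-complete. More precisely, this function is in $\#\mathrm P_1$, and every function in $\#\mathrm P_1$ can be evaluated in polynomial time from one of its values.
\end{theorem}

The sets $F$ that we construct are large, and contain graphs with cut vertices. The next result shows that Theorem \ref{thm:constants} fails if only 2-connected graphs may be forbidden.

\begin{theorem}\label{thm:tame}
If every graph in the finite set $F$ is 2-connected, then $\beta(F)$ is a computable real number.
\end{theorem}

We leave open which exponents occur under this hypothesis.

Simulating a Turing machine by local rules is a classical idea \cite{Ber}, and rows of doubling length are familiar from tilings of the hyperbolic plane \cite{Rob}. The closest earlier results that we know are the following. Hochman and Meyerovitch \cite{HM} characterized the entropies of multidimensional shifts of finite type, and Meyerovitch \cite{Mey} did the same for growth exponents. Theorem \ref{thm:constants} is an analogue for planar graphs, and we borrow from \cite{HM} the idea of letting a computation fix the density of sites where a free choice is made. Dawar and Kopczy\'nski \cite{DK} built computations into planar structures of bounded degree in order to control which sizes occur. Garrabrant and Pak \cite{GP} showed that permutations avoiding finitely many patterns can be hard to count. Irrational exponents are known for particular families of decorated maps \cite{FNS}. What we add is control of the number of plain graphs up to a factor $1+o(1)$, for every even $n$ and over the whole admissible range.

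\subsection{Results on limit laws}

Let $X_n$ be the number of triangles in a uniformly random $F$-free cubic planar graph on $\{1,\dots,n\}$. For $F=\emptyset$ it is asymptotically normal \cite[Theorem 7]{NRR}.

Call a probability law $\nu$ on $\mathbb R$ \emph{approximable} if there is a computable sequence of finite lists of rationals whose empirical distributions converge weakly to $\nu$, with means tending to $0$ and second moments tending to $1$. The standardized uniform, exponential and Bernoulli$(1/2)$ laws are examples.

\begin{theorem}\label{thm:laws}
There is a finite set $F$ for which $(X_n-\ex[X_n])/\sigma(X_n)$ converges in distribution to $\nu$ if and only if $\nu$ is approximable. In that case, for any sequence $(a_n)$ as in Theorem \ref{thm:main}, the set $F$ can be chosen so that in addition
$$
g_n(F)\sim a_n\,n!,\qquad \ex[X_n]=\Theta(n),\qquad \var[X_n]\sim n.
$$
\end{theorem}

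\section{Preliminaries}

\paragraph{Weights.}
The \emph{weight} of an unlabeled graph $G$ is $1/\aut(G)$, where $\aut(G)$ is its number of automorphisms. Thus $g_n(F)/n!$ is the total weight of the unlabeled $F$-free cubic planar graphs with $n$ vertices. If some vertices or edges are marked, only automorphisms preserving the marks are counted. The total weight of the marked versions of $G$ is then the weight of $G$ times the number of ways of placing the marks.

The first statement below is a weak form of a bound of Wormald \cite{Wor}.

\begin{lemma}\label{lem:bounds}
A connected cubic graph with $n$ vertices has at most $3n\,2^{n/2}$ automorphisms. For every finite $F$, either $\beta(F)=0$ or $2^{-1/2}\le\beta(F)\le\gamma$.
\end{lemma}

\begin{proof}
A fixed directed edge has at most $3n$ possible images under an automorphism. Now repeatedly take a vertex whose image is known and which has neighbors with unknown images. If there is one such neighbor, its image is forced. Otherwise there are two, and at most two choices settle both. This proves the first claim.

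The bound $\beta(F)\le\gamma$ follows from \eqref{eq:NRR}. If $c_n(F)>0$ for infinitely many $n$, the first claim gives $\beta(F)\ge2^{-1/2}$. If not, $\sum g_n(F)x^n/n!$ is dominated coefficientwise by the exponential of a polynomial, and $\beta(F)=0$.
\end{proof}

\paragraph{Caps.}
A \emph{cap} is a connected planar graph with one vertex of degree 2, its root, and all other vertices of degree 3. It has an odd number of vertices. To \emph{attach} a cap at a vertex $v$ of another graph means to join $v$ to the root by an edge.

\begin{lemma}\label{lem:caps}
\begin{enumerate}
\item[(a)] For $i=5,7,9,11$ there is a cap $\Gamma_i$ with $i$ vertices and exactly four automorphisms. The cap $\Gamma_5$ contains a triangle.
\item[(b)] For every odd $K\ge5$ there is a set of caps with $K$ vertices, all with the same number of triangles, whose total weight $W$ satisfies $\log W\ge K\log\gamma-O(\log K)$.
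\item[(c)] If $K=6\cdot2^h-1$, there is a cap with $K$ vertices and $2^{(K-1)/2}$ automorphisms.
\item[(d)] For every odd $K\ge15$ there are two caps with $K$ vertices and no nontrivial automorphism, having one and two triangles respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subdivide an edge of $K_4$, or a rung of the prism over a cycle of length 3, 4 or 5.

(b) Subdivide one edge in each connected cubic planar graph with $K-1$ vertices. Different graphs give different caps, and the weight does not decrease. The number of triangles takes at most $K+1$ values, so we keep the value of largest total weight and apply \eqref{eq:NRR}.

(c) For $h=0$ take $\Gamma_5$. To pass from $h$ to $h+1$, attach two copies of the previous cap at a new root.

(d) Write $K=2i+3$. In the prism over a cycle of length $i$, subdivide a rim edge $ab$ and replace $a$ by a triangle. For the second cap, do the same in the prism over a cycle of length $i-1$, and also replace the rung neighbor of $a$ by a triangle. An automorphism of either cap induces one of the prism which preserves the edge $ab$ and the set of replaced vertices. As the rim has length at least five, the only nontrivial automorphism of the prism preserving $ab$ exchanges $a$ and $b$. But $b$ was not replaced. So the induced automorphism is trivial, and hence so is the original one.
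\end{proof}

\paragraph{Local properties.}
The \emph{$r$-ball} at a vertex $v$ is the graph, rooted at $v$, formed by the edges having an end at distance less than $r$ from $v$.

\begin{lemma}\label{lem:local}
Let $\cC$ be a class of cubic graphs and let $r\ge1$. There is a finite set $F$ of connected graphs such that a cubic graph is $F$-free if and only if each of its $r$-balls is isomorphic to an $r$-ball of some graph in $\cC$.
\end{lemma}

\begin{proof}
Let $B$ be an $r$-ball of a cubic graph. All vertices of $B$ at distance less than $r$ from the root have degree 3. So any copy of $B$ in a cubic graph is the whole $r$-ball at the image of the root. Let $F$ consist of the $r$-balls of cubic graphs that occur in no member of $\cC$, with their roots forgotten.
\end{proof}

\section{Proofs of enumerative results}

Theorems \ref{thm:main}, \ref{thm:constants}, \ref{thm:hard} and \ref{thm:laws} all rest on the following lemma. It produces graphs consisting of a rigid frame and about $n/K$ caps of size $K$, whose types are dictated by an algorithm. The size $K$ is chosen after the algorithm, so the frame can be made an arbitrarily small fraction of the graph.

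\begin{lemma}\label{lem:technical}
Let $k\ge1$. Let $\fA$ be an algorithm whose input consists of a binary string $\pi$ of parameters, integers $n,m,q$ with $0\le m,q\le n$, and a binary string $z$. It either rejects, or accepts and outputs non-negative integers $m_1,\dots,m_k$ with sum $m$. Assume that it rejects whenever $z$ is longer than $n^{1/100}$, and that for each fixed $\pi$ it runs in time $O(n^{1/100})$.

Then there is a constant $\kappa$ with the following property. Fix $\pi$, an odd integer $K\ge2\kappa$, and non-empty sets $\cP_1,\dots,\cP_k$ of caps with $K$ vertices. There are a finite set $F$ of connected graphs, and integers $m=m(n)$ and $q=q(n)$ computable in time polynomial in $\log n$, such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] We have $|Km-n|\le\kappa n/K$ and $0\le q\le\kappa n/K$.
\item[(b)] The unlabeled connected $F$-free cubic planar graphs with $n$ vertices are in bijection with the pairs $(z,(P_1,\dots,P_m))$ such that $\fA$ accepts $(\pi,n,m,q,z)$ and, if $(m_1,\dots,m_k)$ is the output, the first $m_1$ caps $P_i$ belong to $\cP_1$, the next $m_2$ to $\cP_2$, and so on.
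\item[(c)] The graph corresponding to such a pair has $4^q\prod_i\aut(P_i)$ automorphisms. Its number of triangles is the total number in $P_1,\dots,P_m$ plus a quantity $\tau(n)=\Theta(n)$ depending only on $n$.
\end{enumerate}
Moreover, there is a finite set $F'\supseteq F$ such that the $F'$-free cubic planar graphs are exactly the connected $F$-free ones.
\end{lemma}

We prove the lemma in the next two subsections.

\subsection{Diagrams}

Let $M$ be a deterministic one-tape Turing machine that stays on the squares occupied by its input, can detect both ends of the input, and does nothing further once it has accepted. We shall specify $M$ in Section \ref{sec:frame}.

Each letter of the input has three tracks. The first holds a symbol of \emph{text}. The second says whether the position is a \emph{clock position}. The third is either empty or holds a vector of $k+1$ binary \emph{digits}. For an input word $u$, let $w$ be its length, $s$ its number of clock positions, and $j$ its number of digit positions. Read from left to right, the digits give integers $t_1,\dots,t_{k+1}<2^j$. We call $u$ \emph{good} if $w\ge2$, $s\ge1$, and $M$ accepts $u$ in fewer than $2^s$ steps.

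The \emph{diagram} of a good word is a sequence of rows of labeled \emph{cells}. Every cell outside the last row has one or two children, and the children of a row, taken in order, form the next row. There are three stages, and each label records its stage.
\begin{enumerate}
\item[(i)] First come blank rows of lengths $1,2,\dots,w-1$. In each of them only the last cell has two children.
\item[(ii)] Next come $2^s$ rows of length $w$, indexed by $0\le i<2^s$. Row $i$ records $u$, the configuration of $M$ after $i$ steps, and the number $i$ written in binary on the clock positions. Only the last cell of the last of these rows has two children.
\item[(iii)] Finally come rows indexed by $0\le i\le j$. Row $i$ starts with $w$ cells recording $u$, with the first $i$ digit positions ticked. They are followed by $2^i$ \emph{tree cells}, numbered $0\le y<2^i$. For each $h\le k+1$, tree cell $y$ records whether $y$ is less than, equal to or greater than the integer formed by the first $i$ digits of $t_h$. If $i<j$, the tree cells have two children and the other cells have one.
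\end{enumerate}
The $2^j$ tree cells in the last row are the \emph{leaves}.

Equivalently, the diagrams are the sequences of rows that start with one blank cell and are produced by the following \emph{legal steps}.
\begin{itemize}
\item A blank row is followed by a row with one more cell. The new row is either blank, or records an initial configuration with a non-empty clock set to zero.
\item In stage (ii), if the clock is not at its maximum, $M$ makes a step and the clock increases by one. If it is at its maximum and $M$ has accepted, the first row of stage (iii) follows.
\item In stage (iii), the first unticked digit position is ticked, and its digits are used to update the comparisons in the children of the tree cells. If there is no such position, the row has no children.
\end{itemize}
A deterministic finite automaton can check that a step is legal, by reading a row from left to right, each cell together with the labels of its children. In stage (iii) it only has to remember one vector of digits. We add to the label of each cell the state in which the automaton arrives at it. These states are determined by the diagram. The resulting set of labels is finite and depends only on $M$ and $k$.

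Give every cell five \emph{ports}, in the cyclic order parent, left, first child, second child, right. Join consecutive cells of a row, and each cell and its children, by \emph{links} between the appropriate ports. This turns the diagram into a connected plane graph. It has no bridge, since every link lies on a triangle or a quadrilateral between two consecutive rows. It also has the following properties.
\begin{enumerate}
\item[(D1)] Each link joins a right port to a left port, or a child port to a parent port, and no port is used twice. A cell with a second child has a first child. There are no loops or multiple links, and every triangle contains a cell with two children.
\item[(D2)] A cell with no parent is blank and has no left or right neighbor.
\item[(D3)] A second child is the right neighbor of the first child of the same cell. Let $x$ be a cell with children. If $x$ has a right neighbor $x'$, then $x'$ has children, and its first child is the right neighbor of the last child of $x$. Otherwise the last child of $x$ has no right neighbor. The mirror statement holds on the left.
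\item[(D4)] A cell with no left neighbor carries the initial state of the automaton. The state reached after reading a cell and its children is the one carried by its right neighbor, and is accepting if there is no right neighbor.
\end{enumerate}

\begin{lemma}\label{lem:diagram}
A finite connected planar graph of labeled cells and links that satisfies \emph{(D1)--(D4)} is the diagram of a good word.
\end{lemma}

\begin{proof}
Call \emph{rows} the components formed by the links between left and right ports. Each row is a path or a cycle. By (D3), if one cell of a row has children then all do, and these children form exactly one row. That row is a path or a cycle according as the parent row is. Each row has at most one parent row. Since the graph is connected, the rows are ordered either linearly or cyclically, and they are all paths or all cycles.

In the linear case the first row is a single blank cell, by (D2). So all rows are paths, and by (D4) all steps are legal, including the final one. The graph is then the diagram of a good word.

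In the cyclic case all rows have the same length, since lengths never decrease. So every cell has a parent and exactly one child. Suppose the rows are paths. Then all steps are legal, and a legal step that preserves the length stays in its stage and increases the clock or the number of ticks. This is impossible around a cycle. Suppose the rows are cycles. Then by (D1) the graph is simple, 4-regular and triangle-free, so it is not planar.
\end{proof}

\subsection{From diagrams to cubic planar graphs}\label{sec:frame}

Number the labels $1,\dots,A$ and put $\ell=2A+21$. Consider a good word with $t_1\le\dots\le t_{k+1}$, and put $t_0=0$.

Replace each cell of its diagram by a cycle $v_0v_1\cdots v_{\ell-1}$. The five ports are $v_2,v_4,v_6,v_8,v_{10}$, in the above order, and every link becomes an edge between two ports. This gives a bridgeless planar graph, which we call the \emph{frame}. At each vertex of degree 2 we attach a cap, as follows.
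\begin{itemize}
\item In every cell we attach $\Gamma_9$ at $v_0$, and $\Gamma_{11}$ at $v_{10+a}$, where $a$ is the number of the label.
\item At the vertex $v_6$ of leaf $y$ we attach an arbitrary member of $\cP_h$ if $t_{h-1}\le y<t_h$ for some $1\le h\le k$. We attach $\Gamma_7$ there if $t_k\le y<t_{k+1}$. The label of the leaf shows whether one of these cases applies, and which.
\item Everywhere else we attach $\Gamma_5$.
\end{itemize}
The result is a connected cubic planar graph.

\paragraph{The number of vertices.}
The diagram has $R=w+2^s+j$ rows and
$$
N=\binom w2+(2^s+j+1)\,w+2^{j+1}-1
$$
cells. It has $2N-R-1$ links, so the number of attached caps is $C=\ell N-2(2N-R-1)$. If every leaf carried $\Gamma_5$ at $v_6$, the graph would have
$$
S=\ell N+5C+10N\le(6\ell+10)N
$$
vertices. Note that $S$ is even.

Given $n$, we choose
$$
w=\lfloor n^{1/10}\rfloor,\qquad s=\lfloor\tfrac12\log_2n\rfloor,\qquad j=\lceil\log_2(2n/K)\rceil .
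$$
We define integers $m,m',q$ by
\begin{equation}\label{eq:size}
n-S=(K-5)\,m+2m',\qquad 0\le2m'<K-5,\qquad q=C-m.
\end{equation}
If $\fA$ accepts $(\pi,n,m,q,z)$ with output $(m_1,\dots,m_k)$, we put $t_h=m_1+\dots+m_h$ for $h\le k$, and $t_{k+1}=m+m'$. By \eqref{eq:size}, the resulting graphs have exactly $n$ vertices.

Let $\kappa=54\ell+100$ and $K\ge2\kappa$. For large $n$ we have
$$
2n/K\le N=2^{j+1}+O(n^{3/5})\le9n/K,\qquad S\le(\kappa-10)\,n/K\le n/2 .
$$
Hence $0\le m\le n/(K-5)$ and $m+m'<2n/K\le2^j$, so all the $t_h$ fit in $j$ digits. Furthermore
$$
n-S-K\le Km\le n+5m,\qquad 0\le q\le\ell N,
$$
which gives part (a) of Lemma \ref{lem:technical}.

\paragraph{The machine.}
Let $u(n,z)$ be the following word of length $w$. Its text lists $\pi,\ell,K,n,z$ in binary, with separators, and is padded with blanks. Its first $s$ positions are the clock positions. Its first $j$ positions hold the digits of $t_1,\dots,t_{k+1}$.

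The machine $M$ reads $\pi,\ell,K,n,z$ from the text, computes the quantities above, and runs $\fA$. It accepts if and only if $n$ is even, $w>K$, $\fA$ accepts, the word $u(n,z)$ is well defined, and the input equals $u(n,z)$. It rejects if it runs out of tape.

Since $M$ \emph{reads} $\pi$, $\ell$ and $K$, it depends only on $\fA$ and $k$. The same is therefore true of $A$, $\ell$ and $\kappa$, and the definitions are not circular.

Now fix $\pi$ and $K$, and the true value of $\ell$. Running $\fA$ on one tape takes space $O(n^{1/100})$, and time $O(n^{1/50})$. The other operations on a word of length $w$ take time $w^2(\log n)^{O(1)}$. So for large $n$ the machine has enough tape, and it stops in fewer than $2^s$ steps. Thus $u(n,z)$ is good for every string $z$ accepted by $\fA$.

\paragraph{Proof of Lemma \ref{lem:technical}.}
Let $\cC$ be the class of all cubic graphs built as above from good words whose text begins with the fixed values of $\pi,\ell,K$. Every such word has the form $u(n,z)$.

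The construction can be read off from a graph in $\cC$. The frame is bridgeless and has more than $K$ vertices. So the attached caps are the maximal sets of at most $K$ vertices that are joined to the rest of the graph by exactly one edge. The links are the edges of the frame joining two vertices that carry no cap, because ports of one cell are not adjacent. Removing the links from the frame leaves the cycles of the cells. On each cycle $\Gamma_9$ locates $v_0$. Since $10+a<\ell/2$, the position of $\Gamma_{11}$ then gives the direction of the cycle and the label, and hence the ports.

It follows that the graph determines $z$ and the sequence of caps with $K$ vertices. This gives the bijection in (b) for the class $\cC$. An automorphism fixes the unique cell with no parent, and hence fixes the frame pointwise. So the number of automorphisms is the product over the attached caps, of which $m$ have $K$ vertices and $q$ have four automorphisms each. All triangles lie in caps. The number of copies of each $\Gamma_i$ that we attached depends only on $n$, and at least $N$ of them are $\Gamma_5$. This proves (c) for $\cC$.

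It remains to define $\cC$ by forbidden subgraphs. Each of the following statements holds in all graphs of $\cC$, and can be verified by inspecting balls of a bounded radius, which depends on $K$, $\ell$ and $\pi$.
\begin{itemize}
\item The procedure above splits the graph into caps, links and cycles of length $\ell$, and each cycle carries caps as prescribed by its label and its unused ports.
\item The cells and links satisfy (D1)--(D4).
\item In stage (ii), the text starting at a cell with no left neighbor begins with $\pi,\ell,K$.
\end{itemize}
Let $r$ exceed this radius, and let $F$ be given by Lemma \ref{lem:local}. All graphs in $\cC$ are $F$-free. Conversely, a connected $F$-free cubic planar graph $G$ satisfies the three statements. Its graph of cells and links is connected, and is planar because it is a minor of $G$. By Lemma \ref{lem:diagram} it is the diagram of a good word, and the text of this word has the required beginning. Hence $G\in\cC$.

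Finally, consider the $r$-balls of graphs in $\cC$ whose root is the vertex $v_0$ of the cell with no parent. Obtain $F'$ by adding to $F$ all disjoint unions of two such balls. A graph in $\cC$ has only one vertex with such a ball, so it is $F'$-free. A disconnected $F$-free cubic planar graph has two components in $\cC$, so it is not. \qed

\subsection{Prescribed asymptotics}

\paragraph{Proof of Theorem \ref{thm:main}.}
We apply Lemma \ref{lem:technical} with $k=2$. The string $\pi$ encodes two rationals $W_1>W_2>0$. Put
$$
L(x)=-q\log4+x\log W_1+(m-x)\log W_2 .
$$
The algorithm $\fA$ computes $\lambda_n$, and an integer $i$ within distance 2 of the solution $x$ of $L(x)=\lambda_n-\log n$. It rejects unless $0\le i\le m$. It then computes an integer $T$ within distance 1 of $e^{\lambda_n-L(i)}$. For fixed $\pi$ this number is $\Theta(n)$. The algorithm accepts exactly when $z$ is the binary expansion of one of $1,\dots,T$ and is not longer than $n^{1/100}$. Its output is $(i,m-i)$. Only logarithms and exponentials to precision $n^{-O(1)}$ are needed, so the running time is $n^{o(1)}$.

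Let $\kappa$ be the constant for this algorithm, and take $K=6\cdot2^h-1$ with $h$ large. Let $\cP_1$ be the set in Lemma \ref{lem:caps}(b), and let $\cP_2$ consist of the cap in Lemma \ref{lem:caps}(c). Let $W_1$ and $W_2$ be their total weights, so that $W_1>1>W_2$. By Lemma \ref{lem:technical}(a), for large $n$,
$$
\frac{L(m)}n\ge\Bigl(1-\frac\kappa K\Bigr)\frac{\log W_1}K-\frac{\kappa\log4}K,
\qquad
\frac{L(0)}n\le\Bigl(1-\frac\kappa K\Bigr)\frac{\log W_2}K .
$$
As $K\to\infty$, the first bound is at least $\log\gamma-o(1)$, and the second tends to $-\frac12\log2$. We may therefore fix $K$ and $\varepsilon>0$ so that, for all large $n$,
\begin{equation}\label{eq:room}
L(0)+\varepsilon n\le\lambda_n\le L(m)-\varepsilon n .
\end{equation}
Then $0\le i\le m$ for large $n$. Parts (b) and (c) of Lemma \ref{lem:technical} give
$$
\frac{g_n(F')}{n!}=\frac{c_n(F)}{n!}=T\cdot4^{-q}\,W_1^{\,i}\,W_2^{\,m-i}=T\,e^{L(i)}=e^{\lambda_n}\bigl(1+O(1/n)\bigr)\sim a_n .
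$$
The sets $F'$ and $F$ prove the two claims. \qed

\paragraph{Remark.}
The same proof applies to unlabeled graphs. Give every graph weight 1, omit the term $q\log4$, let $\cP_1$ be the set of all caps with $K$ vertices, and let $\cP_2$ contain a single cap. The interval becomes $(1,\tilde\gamma)$, where $\tilde\gamma$ is the growth constant of unlabeled connected cubic planar graphs; see \cite{Stu} for their enumeration. Also, adding $K_{1,4}$ to $F$ transfers Theorem \ref{thm:main} to planar graphs of minimum degree at least three, and to planar graphs with $n$ vertices and $3n/2$ edges.

\subsection{Growth constants and exponents}

\paragraph{Proof of Theorem \ref{thm:constants}.}
For fixed $F$, the number $g_n(F)$ can be computed by exhaustive search. Rational approximations within $1/n$ of $(g_n(F)/n!)^{1/n}$, and of $\log(3^nn!/g_n(F))/\log n$ for large $n$, show that the three conditions are necessary.

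For sufficiency in (a) and (b), choose a closed interval $I\subset(2^{-1/2},\gamma)$ with rational ends and with $\beta$ in its interior. Replace each term of the given sequence by the nearest point of $I$. This does not change the upper limit, or the limit in case (b). Run a machine that prints the sequence for $\lfloor\log_2n\rfloor$ steps, and let $r_n$ be the last term it completes, or an end of $I$ if there is none. The sequence $(r_n)$ runs through the given one in order, repeating every term a finite, positive number of times. The number $n\log r_n$ can be computed to within $1/n$ in time polynomial in $\log n$. So Theorem \ref{thm:main} applies to $a_n=r_n^{\,n}$.

For (c), slow down in the same way a computable sequence converging to $\alpha$. This gives $r_n\to\alpha$, and we take $a_n=n^{-r_n}3^n$. \qed

\subsection{Exact enumeration}

\paragraph{Proof of Theorem \ref{thm:hard}.}
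Being cubic, planar and $F$-free can be tested in polynomial time, so $n\mapsto g_n(F)$ is in $\#\mathrm P_1$ for every finite $F$.

For hardness, enumerate the deterministic machines as $V_1,V_2,\dots$. Write $n=2^e(2y+1)$, and let $(i,b)$ be the pair of integers with Cantor code $y$. The algorithm $\fA$ rejects strings longer than $n^{1/100}$. On other strings $z$ it simulates $V_e$ on $(1^i,z)$, giving up after $n^{1/100}$ steps of its own. If $V_e$ accepts, then $\fA$ accepts and outputs $m$. Apply Lemma \ref{lem:technical} with $k=1$ and with $\cP_1$ a single cap $P$.

Let $f\in\#\mathrm P_1$. For some $e$, the value $f(i)$ is the number of strings $z$ such that $V_e$ accepts $(1^i,z)$, where $V_e$ runs in time polynomial in $i$ and accepts only strings of length polynomial in $i$. Take $b=(i+2)^d$ with $d$ a large constant. Then $n$ is polynomial in $i$, it is large enough for Lemma \ref{lem:technical}, and all the relevant simulations finish. Hence
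$$
g_n(F')=n!\,4^{-q}\,\aut(P)^{-m}f(i),
$$
from which $f(i)$ is obtained in polynomial time. \qed

\subsection{Two-connected forbidden graphs}

\paragraph{Proof of Theorem \ref{thm:tame}.}
Write $u_n=c_n(F)/n!$. The members of $F$ are connected, so $\sum g_n(F)x^n/n!=\exp(\sum u_nx^n)$ and $\beta:=\beta(F)=\limsup u_n^{1/n}$. We may assume that some $u_n$ is positive, since otherwise $\beta=0$. Joining disjoint $F$-free graphs by a bridge gives an $F$-free graph.

First we find an $F$-free cap. Take a connected $F$-free cubic planar graph $G$ and an edge $ab$ that is not a bridge. Arrange many copies of $G-ab$ in a ring, joining $b$ in each copy to $a$ in the next, and subdivide one of the joining edges. A 2-connected subgraph either lies in one copy or meets all of them. So a long enough ring is an $F$-free cap $\Gamma$. Let $p$ be its number of vertices, and put
$$
\beta_r=\max_{i\le r}u_i^{1/i}.
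$$

\emph{Lower bound.} In each connected $F$-free cubic planar graph $G$ with $i$ vertices, fix a directed edge $ab$ that is not a bridge. Join $h$ of the graphs $G-ab$ in a chain by bridges, and attach $\Gamma$ at both ends. We get an $F$-free graph with $n=hi+2p$ vertices. Once the two end bridges are marked, it determines the sequence of graphs, since the joining bridges are identified by the sizes of their sides. Thus $(3n)^2u_n\ge u_i^{\,h}/\aut(\Gamma)^2$. Letting $h\to\infty$ gives $\beta\ge u_i^{1/i}$, and so $\beta\ge\beta_r$ for all $r$.

\emph{Upper bound.} Let $G$ be a connected $F$-free cubic planar graph with $n>r$ vertices. By Lipton and Tarjan \cite{LT}, one can remove $O(n/\sqrt r)$ vertices from a planar graph and leave components with at most $r$ vertices. So we can delete $e\le Bn/\sqrt r$ edges of $G$, where $B$ is an absolute constant, and leave components with at most $r$ vertices. We may assume that each deleted edge joins two different components.

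Contracting these components in a plane embedding of $G$ gives a planar map with $e$ edges, which we root. There are at most $12^e$ rooted planar maps with $e$ edges \cite{Tut}. The graph $G$ is determined by this map and by the following data for each of its vertices: a component $H$, and the list of the $d$ points where deleted edges were attached to $H$. Automorphisms of $H$ fixing these points extend to $G$. So the weight of $G$ is at most the product of the weights of the marked components.

Attach $\Gamma$ at the $d$ points of $H$. This gives a connected $F$-free cubic planar graph with $|H|+pd\le r':=(3p+1)r$ vertices and $d$ marked directed edges. Therefore the marked components with given $|H|$ and $d$ have total weight at most
$$
\bigl(3r'\aut(\Gamma)\bigr)^d\,\beta_{r'}^{\,|H|+pd}.
$$
The numbers $d$ add up to $2e$, and there are at most $r^{e+1}$ choices for the sizes of the components. Hence
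$$
u_n\le\sum_{e\le Bn/\sqrt r}12^e\,r^{e+1}\bigl(3r'\aut(\Gamma)\bigr)^{2e}\,\beta_{r'}^{\,n+2pe}.
$$
Since $\beta_{r'}\le\beta\le\gamma$, there is a constant $B'$, depending only on $F$, such that for all $r\ge2$
$$
\beta_{r'}\le\beta\le\beta_{r'}\exp\bigl(B'\log r/\sqrt r\bigr).
$$
The numbers $\beta_{r'}$ can be computed by exhaustive search, so $\beta$ is computable. \qed

\section{Proofs of limit law results: triangles}

\paragraph{Proof of Theorem \ref{thm:laws}.}
Suppose that the standardized variables converge to $\nu$ for some finite $F$. For each large $n$, list the standardized numbers of triangles of all $F$-free cubic planar graphs on $\{1,\dots,n\}$, each rounded to a rational within $1/n$. This sequence of lists is computable and shows that $\nu$ is approximable.

Conversely, let $\nu$ be approximable, and let $(a_n)$ be as in Theorem \ref{thm:main}. Run a machine that prints the lists for $\lfloor\log_2\log_2n\rfloor$ steps, and let $(y_1,\dots,y_b)$ be the last list it completes. Then $b$ and all the $|y_h|$ are $O(\log n)$.

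We apply Lemma \ref{lem:technical} with $k=4$, modifying the algorithm in the proof of Theorem \ref{thm:main}. Put $m^\circ=\lfloor n^{2/3}\rfloor$. The algorithm computes $i$ and $T$ as before, with $m-m^\circ$ in place of $m$ and $\lambda_n-\log b$ in place of $\lambda_n$. It accepts one string $z$ for each pair $(h,x)$ with $1\le h\le b$ and $1\le x\le T$, and outputs
$$
\bigl(i,\ m-m^\circ-i,\ m_3,\ m^\circ-m_3\bigr),\qquad m_3=\bigl\lfloor m^\circ/2+\sqrt n\,y_h\bigr\rfloor .
$$
As before, it rejects if an entry is negative or $z$ is too long.

Choose $K$, $\cP_1$ and $\cP_2$ as in that proof. Let $\cP_3$ and $\cP_4$ consist of the caps in Lemma \ref{lem:caps}(d) with two triangles and one triangle, respectively. Our modifications change the terms in \eqref{eq:room} by $o(n)$, so all four entries are non-negative for large $n$.

The caps in $\cP_3$ and $\cP_4$ have weight 1. Hence every value of $h$ contributes the same total weight
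$$
T\cdot4^{-q}\,W_1^{\,i}\,W_2^{\,m-m^\circ-i}\sim a_n/b .
$$
It follows that $g_n(F')\sim a_n\,n!$, and that $h$ is uniform on $\{1,\dots,b\}$ in a random $F'$-free graph.

All caps in $\cP_1$ have the same number of triangles, and $i$ does not depend on $z$. By Lemma \ref{lem:technical}(c), the variable $X_n$ is therefore equal to $m_3$ plus a deterministic quantity of order $n$. So there are constants $\mu_n=\Theta(n)$ such that
$$
\frac{X_n-\mu_n}{\sqrt n}=y_h+O(n^{-1/2}).
$$
The law of $y_h$ converges to $\nu$, its mean tends to $0$, and its second moment tends to $1$. Hence $\ex[X_n]=\mu_n+o(\sqrt n)$ and $\var[X_n]\sim n$, and the standardized variables converge to $\nu$. \qed

\end{document}
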